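\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\ot}{\otimes}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fk}{{\mathfrak k}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\fs}{{\mathfrak s}}
\newcommand{\ft}{{\mathfrak t}}
\newcommand{\fsl}{{\mathfrak{sl}}}
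\newcommand{\psl}{{\mathfrak{psl}}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\OSp}{{\rm OSp}}
\newcommand{\id}{{\rm id}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\DS}{DS}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}
\title[FFT and SFT for basic classical supergroups]{On the fundamental theorems of invariant theory for basic classical supergroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a complex supergroup of type $\GL(m|n)$, $\OSp(m|2n)$, $D(2,1;\alpha)$, $G(3)$ or $F(4)$, and let $V$ be a finite dimensional $G$-module. A first fundamental theorem for $V$ provides finitely many invariant tensors which generate all others under tensor product, permutation and contraction. A second fundamental theorem provides finitely many relations which imply all others. We determine the supergroups for which these theorems always exist. If $G$ has defect at most one, then both exist for every semisimple $V$. If $G$ has defect at least two, then some simple module has no first fundamental theorem. In particular, the invariant tensors of the adjoint module of $\psl(n|n)$ are not finitely generated for any $n\ge2$. For the three exceptional Lie superalgebras we also find explicit generators: all invariant tensors of the adjoint module, under the supergroup of isometric automorphisms, are obtained from the bracket and the invariant form.
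\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a complex algebraic supergroup, let $V$ be a finite dimensional $G$-module, and let $\cT_G(V)$ be the category of tensor products of copies of $V$ and $V^*$. The first and second fundamental theorems (FFT and SFT) of invariant theory ask for generators and relations of this tensor category.

For the natural module of $\OSp(m|2n)$, Lehrer and Zhang \cite{LZ1} (see also \cite{DLZ}) proved that the bilinear form generates, and they described the relations in \cite{LZ2}. Y.~Zhang \cite{Z} showed that all relations in the Brauer algebras follow from those of degree $(m+1)(n+1)$. Coulembier \cite{C} then classified the tensor ideals of the Brauer category. The natural module of $\GL(m|n)$ had been treated in \cite{S1,BR}.

These theorems concern one module at a time. For a reductive group there is a general theorem behind all the special cases: by Hilbert's finiteness theorems, every module has an FFT and an SFT (see \cite{Sch,DM} for the tensor formulation of classical invariant theory). For supergroups, algebras of polynomial invariants need not be finitely generated, as the adjoint module of $\GL(1|1)$ shows \cite{S2}. That example does not settle the question for $\cT_G(V)$, where contraction of tensors is also allowed.

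Our main result, Theorem~\ref{thm:main}, says exactly how much of the classical theory survives for a basic classical supergroup $G$. The answer depends only on the defect of $G$.
\begin{enumerate}
\item In defect zero, every module has an FFT and an SFT.
\item In defect one, every semisimple module has an FFT and an SFT, but some indecomposable module has no FFT.
\item In defect two or more, some simple module has no FFT.
\end{enumerate}
The second case consists of $\GL(m|1)$, $\OSp(2|2n)$, $\OSp(3|2n)$, $\OSp(m|2)$ with $m\ge2$, and all exceptional supergroups. The third case shows that the theorems of \cite{LZ1,Z} cannot be extended to all simple modules of $\OSp(m|2n)$ once $m\ge4$ and $n\ge2$.

We now outline the proofs.

In Section~\ref{sec:crit} we show that $\cT_G(V)$ is finitely presented whenever its representable functors have finite length (Theorem~\ref{thm:crit}). If $V$ has dimension $(a|b)$, we attach to $\cT_G(V)$ an equivariant commutative superalgebra for each of the supergroups $\GL(a-i|b-i)$. Each of these is finitely generated, and together they control the generators and relations. The passage from tensors to an equivariant algebra is used in \cite{Sch,DM} for groups and in \cite{OS} for supergroups.

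In Section~\ref{sec:one} we verify the finite length condition in defect one. We restrict simple modules to a subgroup with two odd generators, using an idea of Auslander and Carlson \cite{AC}. We return to $G$ by means of the Reynolds operator of Serganova, Sherman and Vaintrob \cite{SS,SV}.

In Section~\ref{sec:two} we construct the counterexamples. The simple module is a summand of $\psl(X)$ for a suitable tensor module $X$, and the invariants which cannot be generated are the alternating supertraces of odd degree. The obstruction comes from the null correlation bundle on $\PP^3$. For $\psl(n|n)$, the quotient of the category by its negligible morphisms is governed by ${\rm SL}(2)$ \cite{HW2}, so the failure is invisible in that quotient.

In Section~\ref{sec:exc} we obtain an explicit FFT for the adjoint modules of $D(2,1;\alpha)$, $G(3)$ and $F(4)$ (Theorem~\ref{thm:exc}). Our second fundamental theorems, like Hilbert's, are finiteness statements. We do not list the relations or bound their degrees.

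\section{Invariant theory of basic classical supergroups}

We work over $\C$. Modules are finite dimensional unless stated otherwise, and morphisms and invariants are even. Tensor categories and tensor functors are symmetric.

\subsection{Representations of basic classical supergroups}
We regard a supergroup $G$ as a Harish-Chandra pair $(G_{\bar0},\fg)$. We call $G$ \emph{basic classical} if it is $\GL(m|n)$ or $\OSp(m|2n)$, or if $\fg$ is $D(2,1;\alpha)$, $G(3)$ or $F(4)$ and $G$ preserves the invariant form of $\fg$ \cite{K}. The \emph{defect} is $\min(m,n)$ for $\GL(m|n)$, is $\min(\lfloor m/2\rfloor,n)$ for $\OSp(m|2n)$, and is $1$ in the exceptional cases.

The category $\Rep G$ is semisimple exactly when the defect is zero. In general it has enough projectives. They coincide with the injectives and form a tensor ideal, and the projective cover $P(L)$ of a simple module $L$ has socle $L$ \cite{Se}. The word \emph{stably} means modulo morphisms which factor through a projective. For a non-projective simple module $L$ we put
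\[
\Omega L=\operatorname{rad}P(L),\qquad E(L)=\Omega L/L .
\]

\subsection{Categorical FFT and SFT}
Let $\Sigma$ be a finite set of morphisms of $\cT_G(V)$. Let $\cF(\Sigma)$ be the free linear rigid tensor category on one object and on morphisms of the same shapes as those in $\Sigma$. Its morphisms are linear combinations of \emph{networks}: directed graphs with external legs, whose vertices are labelled by $\Sigma$. Contraction along the edges defines a tensor functor $\cF(\Sigma)\to\cT_G(V)$.

\begin{defn}
The module $V$ \emph{has an FFT} if this functor is full for some finite $\Sigma$. It \emph{has an FFT and an SFT} if moreover the kernel is a finitely generated tensor ideal.
\end{defn}

\subsection{The Brauer categories}\label{sec:brauer}
Fix $\delta\in\Z$. Let $\cD$ be the additive Karoubi envelope of either the oriented Brauer category or the Brauer category with parameter $\delta$. For $j\ge0$, let $\Gamma_j$ be the supergroup of defect $j$ of the form $\GL(m|n)$ with $m-n=\delta$, respectively $\OSp(m|2n)$ with $m-2n=\delta$. We consider only $\Gamma_j$-modules whose parity is given by the action of the parity automorphism of the natural module. The natural module defines a tensor functor $F_j:\cD\to\Rep\Gamma_j$. Put $J_j=\Ker F_j$, and let $J_{-1}$ consist of all morphisms.

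\begin{thm}\label{thm:known}
\begin{enumerate}
\item {\rm(\cite{S1,BR,LZ1,H,CH})} The functor $F_j$ is full, and every projective $\Gamma_j$-module is in its essential image.
\item {\rm(\cite{C})} The nonzero tensor ideals of $\cD$ are $J_{-1}\supsetneq J_0\supsetneq J_1\supsetneq\cdots$. Modulo $J_j$, the ideal $J_{j-1}$ consists of the morphisms which factor through an object $P$ with $F_jP$ projective.
\item {\rm(\cite{BS,H,HNS})} Let $R\in\cD$ be indecomposable. Those modules $F_jR$ which are nonzero have simple socle and simple head, and they all have the same Loewy length.
\end{enumerate}
\end{thm}

The Loewy length in (3) is $2c+1$, where $c$ is the number of caps in the diagram of $R$. By (2), any morphism in $J_j\setminus J_{j+1}$ generates $J_j$.

\subsection{The Duflo--Serganova functor}
If $x\in\fg_{\bar1}$ and $[x,x]=0$, then $\DS_xM=\Ker(x|_M)/xM$ defines a tensor functor to modules over $\fg_x=\DS_x\fg$; see \cite{GHSS}. When $x$ is an isotropic root vector of $\Gamma_j$, we have $\DS_x\circ F_j\cong F_{j-1}$.

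\section{A criterion for the FFT and SFT}\label{sec:crit}

In this section $G$ is any algebraic supergroup and $V$ is a $G$-module of dimension $(a|b)$. We take $\cD$ to be the oriented category with $\delta=a-b$. Then $\GL(V)=\Gamma_e$, where $e=\min(a,b)$.

\subsection{Algebras over the oriented Brauer category}
A \emph{$\cD$-module} is a contravariant linear functor from $\cD$ to vector spaces of arbitrary dimension. We identify an object $T$ with the module $\Hom(-,T)$. The tensor product of $\cD$ extends uniquely to a tensor product of $\cD$-modules which preserves colimits in each variable.

The invariant forms
\[
A(T)=\Hom_G(F_eT,\C)
\]
make up a commutative algebra $A$ in $\cD$-modules. By rigidity, the ideals of $A$ correspond to the tensor ideals of $\cT_G(V)$. The $A$-modules correspond to the contravariant linear functors on $\cT_G(V)$, and $A\ot T$ corresponds to $\Hom_G(-,F_eT)$.

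We may assume that $\Sigma$ consists of invariant forms. Let $T_\Sigma\in\cD$ be the direct sum of their domains. Once the closed loop is set equal to $\delta$, the category $\cF(\Sigma)$ corresponds in the same way to the free commutative algebra $\Sym(T_\Sigma)$. Thus $V$ has an FFT if and only if $A$ is finitely generated, and it has an FFT and an SFT if and only if $A$ is finitely presented.

For a $\cD$-module $N$, let $J_jN$ be the sum of the images of the maps $N(f)$ with $f\in J_j$. If the morphism $T\to\one$ generates $J_j$, then $J_jN$ is the image of $N\ot T\to N$. Note that $J_eA=0$. Let $\Phi_j$ be the colimit preserving extension of $F_j$. It is a tensor functor from $\cD$-modules to rational, possibly infinite dimensional, $\Gamma_j$-modules.

\begin{lem}\label{lem:nak}
Let $N$ be a $\cD$-module.
\begin{enumerate}
\item If $F_jP$ is projective, then $\Hom_{\Gamma_j}(F_jP,\Phi_jN)=(N/J_jN)(P)$.
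\item If $J_jN=0$ and $\Phi_jN=0$, then $J_{j-1}N=0$.
\end{enumerate}
\end{lem}
\begin{proof}
Both sides of (1) preserve colimits in $N$. They agree on objects of $\cD$ because $F_j$ is full. In (2), part (1) shows that $N$ vanishes on every $P$ with $F_jP$ projective. Now apply Theorem~\ref{thm:known}(2).
\end{proof}

\subsection{Equivariant superalgebras of finite length}
For an equivariantly simple algebra over an ordinary group, the next lemma is due to Magid \cite{Mag}.

\begin{lem}\label{lem:fg}
Let $B$ be a commutative superalgebra of at most countable dimension, with a rational action of an algebraic supergroup $\Gamma$. If the lattice of $\Gamma$-stable ideals of $B$ has finite length, then $B$ is finitely generated.
\end{lem}
\begin{proof}
Suppose first that $B\ne0$ has no stable ideals other than $0$ and $B$. Let $\bar B$ be the quotient of $B$ by a maximal $\Gamma_{\bar0}$-stable ideal. Its nilradical is stable, so $\bar B$ is reduced and purely even. Having countable dimension, it has a $\C$-point $z$. The orbit map of $z$ embeds $\bar B$ in $\C[\Gamma_{\bar0}]$.

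Choose a finitely generated stable subalgebra $B_1\subseteq\bar B$ for which the stabiliser $H$ of $z\in\Spec B_1$ is minimal. Then $\bar B\subseteq\C[\Gamma_{\bar0}/H]$, and $\Gamma_{\bar0}/H$ is a dense open orbit in $\Spec B_1$. The ideal of its complement is nonzero and stable. It therefore generates the unit ideal in $\bar B$, and hence in some finitely generated stable subalgebra $B_2\supseteq B_1$. Now $\Spec B_2$ has the dense orbit $\Gamma_{\bar0}/H$ and maps equivariantly to $\Gamma_{\bar0}/H$. So it has no orbit of smaller dimension, and it equals $\Gamma_{\bar0}/H$. Thus $\bar B=B_2$ is finitely generated.

Choose a finitely generated subalgebra $B'\subseteq B$ which maps onto $\bar B$. The equivariant algebra map
\[
B\longrightarrow \operatorname{Ind}_{\Gamma_{\bar0}}^{\Gamma}\bar B\cong\Lambda\big((\operatorname{Lie}\Gamma)_{\bar1}^*\big)\ot\bar B
\]
is injective, since its kernel is a proper stable ideal. The target has a finite filtration by ideals whose quotients are finite $\bar B$-modules, so it is a finite $B'$-module. As $B'$ is noetherian, $B$ is finite over $B'$ and hence finitely generated.

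In general we use induction on the length. Let $I\ne B$ be a minimal nonzero stable ideal. It is generated by a finite dimensional submodule, and $B/I$ is finitely generated by induction. If $I^2=0$, it follows that $B$ is finitely generated. Otherwise $I^2=I$. By Nakayama's lemma, $I$ is then locally either zero or the unit ideal, so $B\cong B/I\times B/\operatorname{Ann}I$. Both factors have smaller length.
\end{proof}

\subsection{The criterion}

\begin{thm}\label{thm:crit}
Suppose that the functor $\Hom_G(-,M)$ on $\cT_G(V)$ has finite length for every $M\in\cT_G(V)$. Then $V$ has an FFT and an SFT.
\end{thm}
\begin{proof}
\emph{Generators.} For a $\Gamma_j$-stable ideal $I$ of the superalgebra $\Phi_jA$, let $\tilde I(T)$ consist of those $f\in A(T)$ for which the induced map $F_jT\to\Phi_jA$ takes values in $I$. This is an ideal of $A$. It determines $I$, because every map from a projective module to $\Phi_jA$ arises from an element of $A$, by Lemma~\ref{lem:nak}(1). The stable ideals of $\Phi_jA$ therefore form a lattice of finite length, and $\Phi_jA$ is finitely generated by Lemma~\ref{lem:fg}.

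Hence there is a finite set $\Sigma$ such that $\Sym(T_\Sigma)\to A$ becomes surjective under each of $\Phi_0,\dots,\Phi_e$. The cokernel $N$ satisfies $J_eN=0$ and $\Phi_jN=0$ for $j\le e$. Applying Lemma~\ref{lem:nak}(2) for $j=e,\dots,0$ gives $N=J_{-1}N=0$.

\emph{Relations.} Let $Q$ be the quotient of $\Sym(T_\Sigma)$ by finitely many relations which hold in $A$, and let $N$ be the kernel of $Q\to A$. By including a generator of $J_e$ among the relations, we arrange that $J_eN=0$. It suffices to show that if $J_jN=0$ with $j\ge0$, then finitely many further relations give $J_{j-1}N=0$.

Let $T\to\one$ generate $J_j$. The surjection $Q\ot T\to J_jQ$ vanishes on $N\ot T$. So $J_jQ$ is a quotient of $A\ot T$ and has finite length. In particular the ideal $N\cap J_jQ$ is finitely generated, and after dividing by it we may assume that it is zero.

By Lemma~\ref{lem:nak}(1), $\Phi_jN$ now embeds as an ideal in $\Phi_jQ$. The latter is a quotient of the noetherian superalgebra $\Sym(F_jT_\Sigma)$. Hence $\Phi_jN$ is generated by the images of finitely many maps from projective modules, and these maps come from elements of $N$. Let $N'$ be the ideal generated by those elements. Then $\Phi_j(N/N')=0$, and so $J_{j-1}(N/N')=0$ by Lemma~\ref{lem:nak}(2).
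\end{proof}

\section{FFT and SFT in defect one}\label{sec:one}

Throughout this section, $G$ is basic classical of defect one.

\subsection{The subgroup $K$}
Fix a maximal torus of $G_{\bar0}$ with Lie algebra $\ft$, an isotropic odd root $\beta$, and root vectors $x,y$ of weights $\beta,-\beta$. Together with $h=[x,y]$ they span a subalgebra $\fs\cong\fsl(1|1)$. Let $K$ be the connected subgroup with Lie superalgebra $\ft+\fs$.

\begin{thm}[\cite{SS,SV}]\label{thm:split}
The trivial module is a direct summand of the $G$-module $\C[G/K]$. Consequently there is a projection $\rho:M^K\to M^G$ which is natural in the $G$-module $M$.
\end{thm}

The cited papers prove this for a subgroup of $K$, and the statement passes to larger subgroups and to finite extensions of $G$. Suppose that a $G$-morphism $M\to M'$ is stably zero over $K$. Then it lifts over $K$ to the projective cover of $M'$, and applying $\rho$ gives a lift over $G$. Thus \emph{restriction to $K$ is stably faithful}.

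A non-projective indecomposable $K$-module is a \emph{zigzag} \cite{G1}. This means that it is killed by $h$ and has a basis $v_1,\dots,v_l$ of weights $\nu+\beta,\dots,\nu+l\beta$, in which neighbouring vectors are joined alternately by $xv_i=v_{i+1}$ and by $yv_{i+1}=v_i$. All other actions of $x$ and $y$ on the basis are zero.

\begin{defn}
A $K$-module is \emph{pure} if it is a direct sum of projective modules and one-dimensional modules. A $G$-module is pure if its restriction to $K$ is pure.
\end{defn}

Purity depends only on the action of $\fs$. It is preserved by tensor products, duals, direct summands and stable isomorphism.

\subsection{Purity of simple modules}
For connected $G$, the non-semisimple blocks of $\Rep G$ have Ext quivers of type $A_\infty^\infty$ or $D_\infty$. We need two facts about them.

\begin{thm}\label{thm:blocks}
Let $G$ be connected of defect one.
\begin{enumerate}
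\item {\rm(\cite{G1,G2,GS,Mar})} The module $E(L)$ is semisimple for every non-projective simple module $L$.
\item {\rm(\cite{HW1,GH,Go}; see also \cite{GHSS})} Every non-semisimple block contains a simple module $L$ for which the $\fg_x$-module $\DS_xL$ is multiplicity free, parity being ignored.
\end{enumerate}
\end{thm}

In (2) one may take any vertex of $A_\infty^\infty$, or an end vertex of $D_\infty$.

\begin{lem}\label{lem:base}
A simple module $L$ as in Theorem~\ref{thm:blocks}(2) is pure.
\end{lem}
\begin{proof}
The Chevalley anti-automorphism gives a duality $M\mapsto M^\vee$ on $G$-modules and on $K$-modules. It preserves weights, exchanges the roles of $x$ and $y$, and fixes $L$. A zigzag $Z$ of dimension at least two satisfies
\[
Z\not\cong Z^\vee,\qquad \dim\DS_x(Z\oplus Z^\vee)=2 .
\]
Hence a self-dual $K$-module $M$ with $\dim\DS_xM\le1$ is pure.

Let $\fg^\circ$ be the subalgebra generated by the root spaces for the roots orthogonal to $\beta$, other than $\pm\beta$. These are the roots of $\fg_x$. The subalgebra $\fg^\circ$ commutes with $\fs$. It is a semisimple Lie algebra or some $\mathfrak{osp}(1|2r)$, so it acts semisimply on $L$. Let $M_\nu$ be the span of the $\fg^\circ$-highest weight vectors in $L$ whose $\ft$-weights lie in $\nu+\Z\beta$. This is a self-dual $K$-module, and $\dim\DS_xM_\nu$ is at most the multiplicity of a simple $\fg_x$-module in $\DS_xL$. So $M_\nu$ is pure. As an $\fs$-module, $L$ is a sum of copies of the $M_\nu$ and of their parity shifts.
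\end{proof}

\begin{prop}\label{prop:pure}
Every semisimple $G$-module is pure, and so is $E(\C)$.
\end{prop}
\begin{proof}
Let $\zeta:\C\to\Omega\C$ be the inclusion of the socle. It is stably nonzero, since otherwise it would extend to an embedding of $P(\C)$ in $\Omega\C$. So it is stably nonzero over $K$. Over $K$, the module $\Omega\C$ is stably the radical of $\Lambda(x,y)$, and $\zeta$ must be a nonzero multiple of the inclusion of its socle. Taking cones, we see that $E(\C)$ is stably a sum of two one-dimensional $K$-modules. Thus $E(\C)$ is pure.

For the remaining assertion we may assume, by Clifford theory, that $G$ is connected. Let $L$ be a pure non-projective simple module. Its restriction to $K$ has a one-dimensional summand, so
\[
\id_L\ot\zeta:L\longrightarrow L\ot\Omega\C
\]
is stably nonzero. Its target is stably isomorphic to $\Omega L$, and $\Hom_G(L,\Omega L)$ is spanned by the inclusion of the socle. Taking cones gives a stable isomorphism $E(L)\cong L\ot E(\C)$, so $E(L)$ is pure.

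By Theorem~\ref{thm:blocks}(1), every simple $L'$ with $\Ext^1(L,L')\ne0$ is a summand of $E(L)$, and is therefore pure. The Ext quiver is symmetric by duality. Starting from Lemma~\ref{lem:base}, we thus reach every simple module in a non-semisimple block. The other simple modules are projective.
\end{proof}

\subsection{The fundamental theorems}

\begin{thm}\label{thm:one}
Every pure $G$-module has an FFT and an SFT. In particular this holds for every semisimple $G$-module.
\end{thm}
\begin{proof}
Let $V$ be pure and let $M\in\cT_G(V)$. For a subfunctor $N$ of $\Hom_G(-,M)$ and a pure $K$-module $Z$, let $N^K(Z)\subseteq\Hom_K(Z,M)$ be spanned by the composites $f\circ g$, where
\[
M'\in\cT_G(V),\qquad f\in N(M'),\qquad g\in\Hom_K(Z,M').
\]
Every $Z\in\cT_G(V)$ is pure. If $\sum f_ig_i\in N^K(Z)$ is a $G$-morphism, then it equals $\sum f_i\rho(g_i)$, which lies in $N(Z)$. Hence $N^K$ determines $N$. It follows that the number
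\[
\sum_Z\dim N^K(Z),
\]
where $Z$ runs over the indecomposable pure $K$-modules, is a strictly increasing function of $N$. Each such $Z$ is a simple module or the projective cover of one, so only finitely many of them map nontrivially to $M$. The sum is therefore bounded independently of $N$, and Theorem~\ref{thm:crit} applies.
\end{proof}

The hypothesis on $V$ cannot be dropped.

\begin{prop}\label{prop:omega}
The indecomposable module $\Omega\C$ has no FFT.
\end{prop}
\begin{proof}
The module $V=\Omega\C$ is stably invertible. Stably, the invariants of $V^{\ot r}\ot(V^*)^{\ot s}$ form the Tate cohomology group $\hat H^{s-r}(G,\C)$, and networks evaluate to products up to sign. An FFT would therefore make the algebra $\hat H^*(G,\C)$ finitely generated.

This algebra embeds in $\hat H^*(K,\C)$. For both supergroups, $\hat H^{-1-i}$ is dual to $H^i$ for $i\ge0$. Since $H^*(K,\C)$ is a polynomial ring on one generator of degree $2$, the algebra $\hat H^*(K,\C)$ vanishes in odd positive and in even negative degrees. Products of two classes of negative degree are thus zero. So a finitely generated graded subalgebra is bounded below. But $H^*(G,\C)=\Sym(\fg_{\bar1}^*)^{G_{\bar0}}$ is infinite dimensional \cite{BKN}, and hence $\hat H^*(G,\C)$ is not bounded below.
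\end{proof}

\section{Failure of the FFT in higher defect}\label{sec:two}

Let $G=\Gamma_d$ be $\GL(m|n)$ or $\OSp(m|2n)$, of defect $d\ge2$. We use the corresponding category $\cD$ of Section~\ref{sec:brauer}.

\subsection{The module $\psl(X)$}
For a nonzero module $Y$ with $\str\id_Y=0$, let $\fsl(Y)\subset\End_\C(Y)$ be the kernel of the supertrace, and let $\psl(Y)=\fsl(Y)/\C\,\id$. For $k\ge1$ define
\[
\omega_k(z_1,\dots,z_{2k+1})=\sum_{\sigma}\pm\operatorname{sgn}(\sigma)\str\big(z_{\sigma(1)}\cdots z_{\sigma(2k+1)}\big),
\]
where $\sigma$ runs over all permutations and $\pm$ is the Koszul sign. The analogous sum of even degree vanishes, by cyclicity of the supertrace. Hence $\omega_k(\id,\dots)=0$, and $\omega_k$ is an invariant alternating form on $\psl(Y)$. For $t$ even and $u$ odd, cyclicity also gives
\begin{equation}\label{eq:omega}
\omega_k(t,u,\dots,u)=(2k+1)!\,\str(tu^{2k}).
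\end{equation}

By Theorem~\ref{thm:known}(1), we may fix $X\in\cD$ such that $F_1X$ is a simple projective $\Gamma_1$-module. Then $F_0X=0$, so $X$ has categorical dimension zero.

\begin{lem}\label{lem:heart}
There is a direct summand $C$ of $X\ot X^*$ such that, for all $j\ge1$,
\[
\psl(F_jX)\cong H_j\oplus F_jC
\]
with $H_j$ semisimple. Moreover $H_1=E(\C)$.
\end{lem}
\begin{proof}
Choose an indecomposable $R\in\cD$ with $F_1R=P(\C)$, and let $\eta:\one\to R$ lift the inclusion of the socle. Then $\eta\in J_0\setminus J_1$, so $\eta$ generates $J_0$. The coevaluation of $X$ lies in $J_0$. By rigidity it therefore equals $f\eta$ for some $f:R\to X\ot X^*$.

The map $F_1f$ is injective on the socle of the injective module $P(\C)$, so it is a split injection. Since $F_1$ is full and $\End R$ is local, $f$ itself is split. Write $X\ot X^*=f(R)\oplus C'$. As $F_1X$ is simple, the projective module $F_1(X\ot X^*)$ contains $P(\C)$ exactly once. Hence $\epsilon={\rm ev}\circ f$ is not in $J_1$, and it also generates $J_0$. So ${\rm ev}|_{C'}=\epsilon g$ for some $g:C'\to R$. Then $C=(\id-fg)C'$ is a complement of $f(R)$ on which ${\rm ev}$ vanishes.

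This gives the decomposition, with $H_j=\Ker F_j\epsilon/\operatorname{Im}F_j\eta$. The module $F_1R$ has Loewy length three by Theorem~\ref{thm:blocks}(1). By Theorem~\ref{thm:known}(3), the same holds for $F_jR$, and $H_j$ is its radical modulo its socle. Thus $H_j$ is semisimple.
\end{proof}

\subsection{Restriction to $\fsl(1|1)\oplus\fsl(1|1)$}
For $1\le i\le d$, let $x_i,y_i$ be root vectors for the standard roots $\pm(\varepsilon_i-\delta_i)$, and put $h_i=[x_i,y_i]$. They span mutually commuting subalgebras $\fs_i\cong\fsl(1|1)$. Let $\fk=\fs_1\oplus\fs_2$. We consider $\fk$-modules on which $h_1,h_2$ act semisimply, and write $M_0$ for the joint kernel of $h_1,h_2$ in $M$. Put
\[
\cI(M)=x_1y_1M_0^{\fs_2}+x_2y_2M_0^{\fs_1}\ \subseteq\ M^{\fk}.
\]
This subspace is natural in $M$. Hence the spaces $\cI(\Hom_\C(M,M'))$ form a tensor ideal $\cI$ in the category of $\fk$-modules. Let
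\[
\Psi:\Rep G\longrightarrow(\fk\text{-modules})/\cI
\]
be the tensor functor induced by $\DS_{x_3}\circ\dots\circ\DS_{x_d}$.

Let $W=\fk_{\bar1}$, a space of dimension four. Given a symplectic form $\langle\,,\rangle$ on $W$, define a graded $\fk$-module
\[
\fn=\C t\oplus W\oplus\C s,\qquad w\cdot t=w,\quad w\cdot w'=\langle w,w'\rangle s,\quad w\cdot s=0\quad(w,w'\in W),
\]
with $h_1,h_2$ acting by zero. The three summands have degrees $-1,0,1$, and $t,s$ are even.

\begin{lem}\label{lem:res}
We have $\Psi(F_dX)=0$. For some symplectic form on $W$ there is an isomorphism $\Psi(\psl(F_dX))\cong\fn$. Under it, $\Psi(\omega_k)$ is represented by an alternating form on $\fn$ whose restriction to $\C t\ot W^{\ot2k}$ is nonzero for infinitely many $k$. Finally, $\fn$ has a nondegenerate supersymmetric invariant form of degree zero.
\end{lem}
\begin{proof}
The functors $\DS_{x_i}$ with $i\ge3$ carry $F_dX$ to $Y=F_2X$. The identity and the supertrace remain nonzero at each step. So the long exact cohomology sequences show that these functors carry $\psl(F_dX)$ to $\psl(Y)$, and $\omega_k$ to $\omega_k$.

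The natural module of $\Gamma_2$ is a sum of outer products $Z_1\boxtimes Z_2$, where each $Z_i$ is a trivial or an indecomposable projective $\fs_i$-module. The same therefore holds for $Y$. No summand of $Y$ has both factors trivial, because $F_0X=0$. Write $Y=Y_1\oplus Y_2$, where $Z_i$ is projective in each summand of $Y_i$.

For each indecomposable projective $\fsl(1|1)$-module $Z$ we choose an even $\tau\in\End_\C(Z)$ with $[x,[y,\tau]]=\id$, and we put $u=[x+y,\tau]$. There are two cases.
\begin{itemize}
\item If $h$ acts by $a\neq0$, then $Z$ is two-dimensional, with $x=E_{12}$ and $y=aE_{21}$. Take $\tau=a^{-1}E_{11}$. Then $u=a^{-1}(y-x)$ and $u^2=-a^{-1}$. Thus $\str(\tau u^{2k})=\pm(-1)^ka^{-k-1}$, with a sign independent of $k$.
\item If $h$ acts by zero, then $Z=\Lambda(x,y)$ up to parity. The module $\End_\C(Z)$ is graded and free over $\Lambda(x,y)$, so we can take $\tau$ of degree $-2$. Then $\tau u^{2k}$ has negative degree and supertrace zero.
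\end{itemize}
Summing over the summands of $Y_i$, we obtain $\tau_i\in\End_\C(Y_i)$ which is invariant under the other factor of $\fk$ and satisfies $[x_i,[y_i,\tau_i]]=\id_{Y_i}$. In particular $\id_Y\in\cI$, which is the first assertion. With $u_i=[x_i+y_i,\tau_i]$ we have
\begin{equation}\label{eq:c}
c_{i,k}:=\str(\tau_iu_i^{2k})=(-1)^k\sum_{a\ne0}m_{i,a}\,a^{-k-1}\qquad(k\ge0),
\end{equation}
where the sum is finite and the integers $m_{i,a}$ do not depend on $k$.

We claim that $c_{1,0}\ne0$. The element $\tau_1$ induces an endomorphism $\tau$ of $\DS_{x_2}Y=F_1X$, with $\str\tau=c_{1,0}$ and $[x_1,[y_1,\tau]]=\id$. If $c_{1,0}=0$, then $\tau$ generates a free $\Lambda(x_1,y_1)$-submodule of $\fsl(F_1X)$, which is a direct summand. Then $\psl(F_1X)$ has the indecomposable summand $\Lambda(x_1,y_1)/\C x_1y_1$. This is impossible, since $\psl(F_1X)$ is pure by Lemma~\ref{lem:heart} and Proposition~\ref{prop:pure}. Likewise $c_{2,0}\neq0$. By \eqref{eq:c} and the Vandermonde determinant, $c_{1,k}\ne0$ for infinitely many $k$.

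Let $P_i$ be the four-dimensional $\fk$-submodule of $\End_\C(Y)$ generated by $\tau_i$. Its socle is $\C\,\id_{Y_i}$. Since $c_{i,0}\ne0$, the form $\str(zz')$ is nondegenerate on $P_1\oplus P_2$. The orthogonal complement lies in $\fsl(Y)$. It is a summand of $Y\ot Y^*$, so it vanishes modulo $\cI$. Hence $\psl(Y)$ is isomorphic modulo $\cI$ to its summand
\[
\big((P_1\oplus P_2)\cap\fsl(Y)\big)/\C\,\id .
\]
This summand is a module $\fn$, with
\[
t=c_{2,0}\tau_1-c_{1,0}\tau_2,\qquad s=\id_{Y_1},\qquad \langle x_1,y_1\rangle=c_{2,0},\qquad\langle x_2,y_2\rangle=c_{1,0}.
\]
The degree zero component of $\str(zz')$ is the required bilinear form. Finally, \eqref{eq:omega} gives $\omega_k(t,u_1,\dots,u_1)=(2k+1)!\,c_{2,0}\,c_{1,k}$.
\end{proof}

\subsection{Invariant tensors of $\fn$}
We identify $\fn^*$ with $\fn$ by the bilinear form. Both $(\fn^{\ot r})^{\fk}$ and $\cI(\fn^{\ot r})$ are graded.

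\begin{lem}\label{lem:null}
Let $\phi\in(\fn^{\ot r})^{\fk}$ be homogeneous of degree $i$.
\begin{enumerate}
\item If $i<0$, then $\phi\in\cI$.
\item If $i=0$, then modulo $\cI$ the tensor $\phi$ is a linear combination of Brauer diagrams in the bilinear form.
\item If $i=1$ and $\phi$ is alternating and nonzero, then $\phi\notin\cI$.
\end{enumerate}
\end{lem}
\begin{proof}
The correspondence of \cite{BGG} is an equivalence between the stable category of graded $\Lambda(W)$-modules and the bounded derived category of coherent sheaves on $\PP(W)=\PP^3$. It sends $M=\bigoplus M^i$ to the complex with $M^i\ot\cO(i)$ in degree $i$, and it respects tensor products. The module $\fn$ goes to
\[
\cO(-1)\longrightarrow W\ot\cO\longrightarrow\cO(1).
\]
The only cohomology of this complex is in degree zero. It is the null correlation bundle $\cN$, whose fibre at a line $\ell$ is $\ell^\perp/\ell$. Therefore the invariants of degree $i$ in $\fn^{\ot r}$, modulo $x_1y_1x_2y_2\,\fn^{\ot r}$, are given by
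\[
H^i\big(\PP^3,\cN^{\ot r}(-i)\big).
\]
Since $x_1y_1x_2y_2\,\fn^{\ot r}\subseteq\cI$, this proves (1).

The bundle $\cN$ is homogeneous under ${\rm Sp}(W)$, and $\cN^{\ot r}$ is a sum of bundles $\Sym^l\cN$. For $l>0$ such a bundle is irreducible with the non-dominant highest weight $(0,l)$, so it has no sections by the Borel--Weil theorem. Thus $H^0(\cN^{\ot r})$ is the space of ${\rm SL}(2)$-invariants in $(\C^2)^{\ot r}$. By the classical FFT it is spanned by Brauer diagrams in the form on $\cN$, which is induced by the form on $\fn$. This proves (2).

For (3), suppose that $\phi=x_1y_1\psi_1+x_2y_2\psi_2$, where $\psi_1$ is $\fs_2$-invariant and $\psi_2$ is $\fs_1$-invariant. We may take both to be alternating and of degree $-1$. The super exterior algebra of $\fn$ is the tensor product of $\Lambda(t,s)$ with the polynomial ring $\Sym(W)$. Hence $\psi_1=tf$ for a polynomial $f$. The part of $x_2\psi_1$ which does not involve $t$ is the product of $f$ with the variable $x_2\in W$. So $f=0$. In the same way $\psi_2=0$, and thus $\phi=0$.
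\end{proof}

\begin{prop}\label{prop:indec}
Let $\phi\in(\fn^{\ot r})^{\fk}$ be alternating, with nonzero component of degree one. Then $\phi$ is not congruent modulo $\cI$ to a linear combination of networks whose vertices are invariants with fewer than $r$ legs.
\end{prop}
\begin{proof}
Suppose that it is. Split each vertex into homogeneous components. By Lemma~\ref{lem:null}, we may discard those of negative degree and replace those of degree zero by Brauer diagrams. All remaining vertices have positive degree.

The degree one component $\phi_1$ of $\phi$ is then congruent to a combination of networks with exactly one vertex. This vertex has fewer than $r$ legs. So in each network two external legs are joined directly by the supersymmetric form, and the antisymmetriser kills the network. Since the antisymmetriser fixes $\phi_1$, we obtain $\phi_1\in\cI$. This contradicts Lemma~\ref{lem:null}(3).
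\end{proof}

\subsection{The main theorem}

\begin{thm}\label{thm:main}
Let $G$ be a basic classical supergroup of defect $d$.
\begin{enumerate}
\item If $d=0$, every $G$-module has an FFT and an SFT.
\item If $d=1$, every semisimple $G$-module has an FFT and an SFT, and some indecomposable $G$-module has no FFT.
\item If $d\ge2$, some simple $G$-module has no FFT.
\end{enumerate}
\end{thm}
\begin{proof}
If $d=0$, then $\Rep G$ is semisimple and Theorem~\ref{thm:crit} applies. Part (2) is Theorem~\ref{thm:one} together with Proposition~\ref{prop:omega}.

Let $d\ge2$. By Lemmas~\ref{lem:heart} and \ref{lem:res}, we have $\Psi(F_dC)=0$ and $\Psi(H_d)\cong\fn$. The module $\fn$ has a local endomorphism ring, and it is nonzero modulo $\cI$ by Lemmas~\ref{lem:res} and \ref{lem:null}(3). So the semisimple module $H_d$ has a simple summand $V$ such that $\Psi$ carries the inclusion $V\to\psl(F_dX)$ to an isomorphism.

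Suppose that $V$ has an FFT, with generators having at most $l$ legs. Choose $k$ as in Lemma~\ref{lem:res} with $2k+1>l$. Express $\omega_k|_V$ by networks in the generators, and apply $\Psi$. A form which is nonzero on $\C t\ot W^{\ot2k}$ has a nonzero component of degree one. So the resulting expression contradicts Proposition~\ref{prop:indec}.
\end{proof}

\begin{coro}
Let $n\ge2$ and $k\ge1$. The form $\omega_k$ on the adjoint module of $\psl(n|n)$ is not a linear combination of networks in $\psl(n|n)$-invariant tensors with fewer than $2k+1$ legs.
\end{coro}
\begin{proof}
For $G=\GL(n|n)$ we may take $X$ to be the generating object of $\cD$. Then $c_{1,k}\ne0$ for every $k$ in \eqref{eq:c}. The functor $\Psi$ is defined on all maps which commute with $\fs_1,\dots,\fs_n$, and these subalgebras lie in $\fsl(n|n)$. Now apply Proposition~\ref{prop:indec}.
\end{proof}

\section{Applications to the exceptional supergroups}\label{sec:exc}

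Let $\fg$ be a Lie superalgebra with a nondegenerate even supersymmetric invariant form. Let $G_\fg\subseteq\OSp(\fg)$ be the stabiliser of the bracket. A \emph{Jacobi diagram} is a network built from the bracket, the form and its inverse. For $D(2,1;\alpha)$, $G(3)$ and $F(4)$ all derivations are inner \cite{K}, so $G_\fg$ is basic classical with Lie superalgebra $\fg$.

\subsection{Invariants which factor through projectives}

\begin{lem}\label{lem:proj}
Let $\fg$ be $D(2,1;\alpha)$, $G(3)$, $F(4)$ or a simple Lie algebra. Every $G_\fg$-morphism $\fg^{\ot r}\to\C$ which factors through a projective module is a linear combination of Jacobi diagrams.
\end{lem}
\begin{proof}
Put $G=G_\fg$ and $\Gamma=\OSp(\fg)$, and regard the bracket as a point $b$ of the superspace $(\fg^*)^{\ot3}$. Under the identity component of $G_{\bar0}$, the space $\fg$ is an orthogonal sum of pairwise non-isomorphic simple modules. So the centraliser of this reductive group in $\Gamma_{\bar0}$ is finite. By Luna's criterion \cite{L}, the orbit $\Gamma_{\bar0}b$ is closed.

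The quotient $\Gamma/G$ is a smooth affine supervariety with underlying variety $\Gamma_{\bar0}/G_{\bar0}$ \cite{MT}. Its map to $(\fg^*)^{\ot3}$ is a closed embedding of underlying varieties, and it is injective on tangent superspaces. It is therefore a closed embedding, and $\Sym(\fg^{\ot3})\to\C[\Gamma/G]$ is surjective. For a projective $\Gamma$-module $T$ we obtain a surjection
\[
\Hom_\Gamma\big(T,\Sym(\fg^{\ot3})\big)\longrightarrow\Hom_\Gamma\big(T,\C[\Gamma/G]\big)=\Hom_G(T,\C).
\]
Suppose that $T$ is a summand of a tensor power of $\fg$. By the FFT for $\Gamma$ \cite{LZ1}, the left hand side is spanned by Brauer diagrams. Hence $\Hom_G(T,\C)$ is spanned by Jacobi diagrams.

Fix a nonzero $\Gamma$-projective summand $P$ of a tensor power of $\fg$. The evaluation $P\ot P^*\to\C$ is surjective, so a morphism as in the lemma lifts to a $G$-morphism $\fg^{\ot r}\to P\ot P^*$. Apply the preceding paragraph to $T=\fg^{\ot r}\ot P\ot P^*$.
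\end{proof}

\subsection{The adjoint module}

\begin{thm}\label{thm:exc}
Let $\fg$ be $D(2,1;\alpha)$, $G(3)$ or $F(4)$. For all $r,s\ge0$, the space $\Hom_{G_\fg}(\fg^{\ot r},\fg^{\ot s})$ is spanned by Jacobi diagrams. All linear relations among the diagrams follow from finitely many.
\end{thm}
\begin{proof}
We use the notation of Section~\ref{sec:one}. The Lie algebra $\fg_x$ is respectively $\C$, $\fsl(2)$ or $\fsl(3)$ \cite{GHSS}. We realise it as a subalgebra $\fg'\subset\fg$ commuting with $\fs$. In the first case $\fg'$ is a complement of $\C h$ in $\Ker\beta\subset\ft$, and in the other cases $\fg'=\fg^\circ$. The form is nondegenerate on $\fg'$. Its orthogonal complement is the sum of root spaces on which $h$ is invertible and of one free $\Lambda(x,y)$-module. Thus this complement is projective over $K$.

Let $\phi:\fg^{\ot r}\to\C$ be $G_\fg$-invariant, and let $\phi'=\DS_x\phi$ be its restriction to $(\fg')^{\ot r}$. In all three cases the Weyl group contains $-1$, and a representative of this element preserves $\fg'$. Together with the inner automorphisms it generates $G_{\fg'}$, which is respectively ${\rm O}(1)$, ${\rm SO}(3)$ or $\operatorname{Aut}\fsl(3)$. Hence $\phi'$ is $G_{\fg'}$-invariant.

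It follows that $\phi'$ is the value on $\fg'$ of a linear combination $D$ of Jacobi diagrams. This is clear for $\fg'=\C$. In the other cases it follows from Lemma~\ref{lem:proj}, because all $G_{\fg'}$-modules are projective.

Let $D_\fg$ be the value of $D$ on $\fg$. Since $\DS_x$ is a tensor functor, $\phi-D_\fg$ vanishes on $(\fg')^{\ot r}$. It therefore factors through a projective $K$-module. By Theorem~\ref{thm:split} it factors through a projective $G_\fg$-module, and by Lemma~\ref{lem:proj} it is a combination of Jacobi diagrams. This proves the first assertion. The second follows from Theorem~\ref{thm:one}, since finite presentability does not depend on the choice of a finite generating set.
\end{proof}

\end{document}
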